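\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\mc}{\mathcal}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\begin{document}
\title[Solitons beyond nearly parallel $\Gt$-structures]{Solitons of the Dirichlet energy flow beyond nearly parallel $\Gt$-structures}
\author{Claude}
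\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei\ss{} and Witt proved that nearly parallel $\Gt$-structures are solitons for a four-parameter family of energy functionals. We characterise the $\Gt$-structures with this property. For each single functional of the family we construct compact solitons which are not Einstein, among them infinitely many on every homotopy $7$-sphere. Furthermore, we determine all infinitesimal soliton deformations of a nearly parallel $\Gt$-structure and show that they need not be Einstein deformations. This answers two questions of Wei\ss{} and Witt.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics are the critical points of the total scalar curvature at fixed volume. In dimension seven this variational problem belongs to a larger family, defined on the space $\Omega^3_+(M)$ of positive $3$-forms, or {\em $\Gt$-structures}, on a compact connected spin manifold $M$. Such a form $\Omega$ determines a metric $g$, a volume form $\vol$ and a $4$-form $\Theta=\star\Omega$. Its {\em torsion forms} $\tau_0\in\Omega^0$, $\tau_1\in\Omega^1$, $\tau_2\in\Omega^2_{14}$ and $\tau_3\in\Omega^3_{27}$ are given by
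\begin{equation}\label{torsion}
d\Omega=\tau_0\Theta+3\tau_1\wedge\Omega+\star\tau_3,\qquad d\Theta=4\tau_1\wedge\Theta+\tau_2\wedge\Omega,
\end{equation}
cf.~\cite{br06}. One calls $\Omega$ {\em nearly parallel} if $d\Omega=\lambda\Theta$ for a constant $\lambda\neq0$. The metric is then Einstein with $\mathrm{Ric}=\frac38\lambda^2g$. One calls $\Omega$ {\em purely coclosed} if $\tau_0=\tau_1=\tau_2=0$.

\medskip

Wei\ss{} and Witt~\cite{ww12} introduced the functionals
\[
\mc D_\nu=\sum_{k=0}^3\nu_k\mc D_k,\qquad \mc D_k(\Omega)=\frac12\int_M|\tau_k|^2\vol,\qquad \nu\in\R^4.
\]
The choice $\nu=(7,84,1,1)$ gives the {\em Dirichlet energy} $\mc D=\frac12(\|d\Omega\|^2+\|d\Theta\|^2)$. They showed that the negative gradient flow of $\mc D_\nu$ has unique short-time solutions for $\nu\in\R^4_+$, that is, when all $\nu_k$ are positive. Its solitons, the {\em $\mc D_\nu$-solitons}, are exactly the solutions of
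\begin{equation}\label{soliton}
\grad\mc D_\nu(\Omega)\in\R\,\Omega,
\end{equation}
see~\cite[Section 3]{ww12}. Equivalently, they are critical for $\mc D_\nu$ at fixed total volume $\mc H(\Omega)=\int_M\vol$.

The main result of that paper~\cite[Theorem 4.1]{ww12} states that a nearly parallel $\Gt$-structure is a $\mc D_\nu$-soliton for all $\nu\in\R^4_+$. Two questions are left open there. Is every soliton with non-zero torsion nearly parallel, or at least Einstein? Is every infinitesimal soliton deformation of a nearly parallel $\Gt$-structure an Einstein deformation?

\medskip

Our first result extends the theorem of Wei\ss{} and Witt to an equivalence.

\begin{thm}\label{thmA}{\bf(Simultaneous solitons)}
For $\Omega\in\Omega^3_+(M)$ the following are equivalent:

{\rm(i)} $\Omega$ is a $\mc D_\nu$-soliton for all $\nu\in\R^4_+$.

{\rm(ii)} $\Omega$ is a $\mc D_\nu$-soliton for four linearly independent $\nu\in\R^4_+$.

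{\rm(iii)} $\Omega$ is nearly parallel, or $\Omega$ is purely coclosed and $g$ is Einstein.

\noindent In particular, $\Omega$ is nearly parallel if and only if it satisfies {\rm(i)} and has positive total scalar curvature.
\end{thm}

The second alternative in (iii) includes the torsion-free structures. We have not been able to decide whether it includes any others.

For a single functional the picture is quite different. The first question has a negative answer over the whole parameter range.

\begin{thm}\label{thmB}{\bf(Non-Einstein solitons)}
Let $\nu\in\R^4_+$ be arbitrary. Then there are compact $\mc D_\nu$-solitons which have negative scalar curvature and are not Einstein. More precisely:

{\rm(i)} The fundamental group of any smooth complex projective variety is the fundamental group of such a soliton. There are also aspherical examples.

{\rm(ii)} Each of the $28$ oriented homotopy $7$-spheres carries a sequence of such solitons along which the scale invariant energy $\mc D_\nu/\mc H^{5/7}$ tends to infinity.
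\end{thm}

By Myers' theorem, the manifolds in (i) with infinite fundamental group admit no nearly parallel $\Gt$-structure at all. Each of our examples is a soliton for three linearly independent parameters, so the number four in Theorem~\ref{thmA} is optimal.

\medskip

Finally, let $\Omega$ be nearly parallel with $d\Omega=\lambda\Theta$, and let $\sigma_\nu(\Omega)$ be its space of infinitesimal $\mc D_\nu$-soliton deformations (cf.\ Section~\ref{deform}). We put $\curl Y=\star(dY\wedge\Theta)$ for a $1$-form $Y$ and
\begin{align*}
E_m&=\{\gamma\in\Omega^3_{27}\,|\,\star d\gamma=m\lambda\gamma\}, & m(\nu)&=-1-\frac{2\nu_0}{7\nu_3},\\
V_c&=\{Y\in\Omega^1\,|\,\delta Y=0,\ \curl Y=c\lambda Y\}, & c(\nu)&=\frac{21\nu_1-288\nu_0-252\nu_3}{14(\nu_1+24\nu_2+36\nu_3)},\\
U_\mu&=\{du\,|\,u\in\Omega^0,\ \Delta u=\mu\lambda^2u\}, & \mu(\nu)&=\frac{5\nu_0(96\nu_0-7\nu_1+84\nu_3)}{\nu_1(16\nu_0+84\nu_3)}.
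\end{align*}

\begin{thm}\label{thmC}{\bf(Infinitesimal deformations)}
For every nearly parallel $\Omega$ and every $\nu\in\R^4_+$ the linearisation of $\tau_1$ induces an exact sequence
\[
0\longrightarrow E_{-1}\oplus E_{m(\nu)}\longrightarrow\sigma_\nu(\Omega)\stackrel{\dot\tau_1}{\longrightarrow}V_{c(\nu)}\oplus U_{\mu(\nu)}\longrightarrow0.
\]
For the Dirichlet energy, $\sigma_\nu(\Omega)=E_{-1}\oplus E_{-3}$.
\end{thm}

The round sphere has no infinitesimal Einstein deformations, but we shall see that it has $E_{-3}\neq0$. So the second question has a negative answer, too. We also show that new solitons bifurcate from the round sphere as $\nu$ varies, some of which are not even coclosed (Corollary~\ref{spherebif}).

\medskip

Let us comment on related work. The spinorial energy of Ammann, Wei\ss{} and Witt~\cite{aww16} generalises one of the $\mc D_\nu$ to arbitrary dimension. In dimension three, Wittmann~\cite{wi16} found a constrained critical point of it on a non-round Berger sphere; see~\cite{fsw} for the homogeneous theory. The first variations of the torsion functionals were computed in general by Dwivedi, Gianniotis and Karigiannis~\cite{dgk}. Our ansatz for Theorem~\ref{thmB} is the analogue, for negative transverse Ricci curvature, of the contact Calabi--Yau ansatz of~\cite{hv15,lss22}. Dwivedi and Singhal~\cite{ds26} used the latter to obtain ancient solutions of one of the flows above. Theorem~\ref{thmC} builds on ideas of Alexandrov and Semmelmann~\cite{as12}, who identified $E_{-1}$ as a space of infinitesimal nearly parallel deformations. Other functionals and flows are linearised at nearly parallel structures in~\cite{gz25,ls25,sf24}.

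\medskip

{\em Conventions.}
(i) We follow~\cite{br06,ww12} and identify vectors with $1$-forms. Projection onto the irreducible $\Gt$-module of rank $q$ is written $[\,\cdot\,]_q$, while $\langle\cdot\,,\cdot\rangle$ and $\|\cdot\|$ refer to the $L^2$-product. Any unit covector $\eta$ is the first member of an orthonormal coframe in which
\begin{equation}\label{su3}
\Omega=\eta\wedge\omega+\psi_+,\qquad\Theta=\tfrac12\omega^2-\eta\wedge\psi_-,
\end{equation}
where $\omega=e^{23}+e^{45}+e^{67}$ and $\Psi=\psi_++i\psi_-=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7)$. One has $\omega\wedge\Psi=0$ and
\begin{equation}\label{alg}
(X\ip\Omega)\wedge\Theta=3\star X,\qquad(X\ip\Omega)\wedge\Omega=2\star(X\ip\Omega)=2X\wedge\Theta.
\end{equation}
Moreover, $\alpha\wedge\Theta=0$ and $\alpha\wedge\Omega=-\star\alpha$ for $\alpha\in\Lambda^2_{14}$. A $3$-form lies in $\Lambda^3_{27}$ if and only if its wedge products with $\Omega$ and $\Theta$ vanish.

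(ii) A dot denotes the linearisation in the direction $\dot\Omega$. We have $\grad\mc H=\frac13\Omega$ and $\dot\Theta=\star p\dot\Omega$ with $p=\frac43[\,\cdot\,]_1+[\,\cdot\,]_7-[\,\cdot\,]_{27}$. An endomorphism $A$ acts on forms by $A^*\alpha=\sum A_{ij}e^i\wedge(e_j\ip\alpha)$. The map $A\mapsto A^*\Omega$ identifies the symmetric endomorphisms with $\Lambda^3_1\oplus\Lambda^3_{27}$. For symmetric $A$ and $\dot\Omega=A^*\Omega$ one has $\dot g=2A$ and $\dot\Theta=A^*\Theta$. If $A$ is also tracefree, then $|A^*\Omega|^2=2|A|^2$. For $\dot\Omega\in\Omega^3_7$ one has $\dot g=0$.

\section{The torsion functionals}

\subsection{Variational formul\ae}
We call $\Omega$ a {\em constrained critical point} of a functional $\mc F$ if there is a constant $\zeta$ with $\dot{\mc F}=\zeta\dot{\mc H}$ for all $\dot\Omega$. For $\mc F=\mc D_\nu$ this is condition~\eqref{soliton}, which makes sense for all $\nu\in\R^4$ and is linear in $\nu$.

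By~\cite[(4.28)]{br06} the scalar curvature of $g$ is
\begin{equation}\label{scal}
s_g=12\,\delta\tau_1+\tfrac{21}{8}\tau_0^2+30|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2.
\end{equation}
The total scalar curvature is therefore $\mc D_{\nu^s}$ for
\[
\nu^s=(\tfrac{21}{4},60,-1,-1).
\]
Every variation of $g$ is induced by a variation of $\Omega$. Hence $g$ is Einstein if and only if $\Omega$ is a constrained critical point of $\mc D_{\nu^s}$.

We need three more formul\ae. Firstly, differentiating $7\tau_0\vol=\Omega\wedge d\Omega$ gives
\begin{equation}\label{grad0}
\grad\mc D_0=-\tfrac16\tau_0^2\Omega+\tfrac27\tau_0\star d\Omega+\tfrac17\star(d\tau_0\wedge\Omega),
\end{equation}
cf.\ the proof of~\cite[Theorem 4.1]{ww12}. Secondly, the torsion forms of $e^{3f}\Omega$ in degrees one and two are $\tau_1+df$ and $e^f\tau_2$. For $\dot\Omega=3f\Omega$ we thus get
\begin{equation}\label{conf}
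\dot{\mc H}=7\int_Mf\,\vol,\quad\dot{\mc D}_1=\int_Mf\big(\delta\tau_1+\tfrac52|\tau_1|^2\big)\vol,\quad\dot{\mc D}_2=\tfrac52\int_Mf|\tau_2|^2\vol.
\end{equation}
Thirdly, let $\dot g=2A$, let $\chi$ be a form which is kept fixed, and put $\gamma=\star\chi$. Then
\begin{equation}\label{stress}
\big(\tfrac12|\chi|^2\vol\big)^{\textstyle\cdot}=\Big(\sum_{i,j}A_{ij}\,g(e_i\ip\gamma,e_j\ip\gamma)-\tfrac12|\gamma|^2\tr A\Big)\vol,
\end{equation}
as one sees by expanding $\chi$ in an eigenbasis of $A$.

\subsection{Constrained critical points}
We now treat $\mc D_0$, $\mc D_1$ and $\mc D_2$ in turn.

\begin{prp}\label{crit0}
A $\Gt$-structure is a constrained critical point of $\mc D_0$ if and only if it is nearly parallel or $\tau_0=0$.
\end{prp}

\begin{proof}
The $\Lambda^3_1$-component of~\eqref{grad0} is $\frac5{42}\tau_0^2\Omega$. So $\tau_0$ is constant at a constrained critical point. If $\tau_0\neq0$, the other components show that $\star d\Omega=\tau_0\Omega$. The converse is immediate from~\eqref{grad0}.
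\end{proof}

\begin{prp}\label{crit1}
At a constrained critical point of $\mc D_1$ one has $\tau_1=0$.
\end{prp}

\begin{proof}
Put $r=|\tau_1|$. By~\eqref{conf},
\begin{equation}\label{el1}
\delta\tau_1+\tfrac52r^2=7\zeta,
\end{equation}
and integration shows $\zeta\geq0$. Assume that $U=\{r>0\}$ is non-empty. On $U$ write $\tau_1=r\eta$, let $\xi$ be the unit vector field dual to $\eta$, and decompose $\Omega$ as in~\eqref{su3}.

We stretch $\Omega$ in the direction of $\xi$. For $w\in C^\infty_c(U)$ let $u=1+tw$ and $\Omega_t=u\,\eta\wedge\omega+\psi_+$. Then $\Theta_t=\frac12\omega^2-u\,\eta\wedge\psi_-$ and $\vol_t=u\,\vol$. The vector field $\xi_t=\xi/u$ has unit length for $g_t$, and $\xi_t\ip\Omega_t=\omega$. By~\eqref{torsion} and~\eqref{alg},
\[
12\,\tau_{1,t}(\xi_t)\,u\,\vol=\omega\wedge d\Theta_t=2(\dv\xi)\vol+u\,d\omega\wedge\eta\wedge\psi_-.
\]
For the second equality we used $\omega^3=6\,\xi\ip\vol$ and $\omega\wedge\psi_-=0$. Dividing by $u$ shows that $\tau_{1,t}(\xi_t)$ has derivative $-\frac16w\dv\xi$ at $t=0$. The remaining components of $\tau_{1,t}$ vanish at $t=0$, so they do not contribute to the derivative of $|\tau_{1,t}|^2$. Therefore
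\[
\dot{\mc D}_1=\int_Mw\big(\tfrac12r^2-\tfrac16r\dv\xi\big)\vol,\qquad\dot{\mc H}=\int_Mw\,\vol.
\]
It follows that $r\dv\xi=3r^2-6\zeta$ on $U$. Substituting this and $\delta\tau_1=-\xi(r)-r\dv\xi$ into~\eqref{el1} yields
\[
\xi(r)=-\tfrac12r^2-\zeta<0\quad\text{on }U.
\]
This is impossible at a maximum of $r$.
\end{proof}

The next proof uses the identity $\int_Md(\tau_2^3)=0$. We borrow this device from Bryant's proof~\cite{br06} that compact Einstein manifolds with closed $\Gt$-structure are torsion-free, a result also due to Cleyton and Ivanov~\cite{ci07}.

\begin{prp}\label{crit2}
At a constrained critical point of $\mc D_2$ with $\tau_1=0$ one has $\tau_2=0$.
\end{prp}

\begin{proof}
Write $\tau=\tau_2$, so that $d\Theta=-\star\tau$. Conjugating into a Cartan subalgebra of $\mathfrak g_2$, we may assume at a given point that $\tau=t_1e^{23}+t_2e^{45}+t_3e^{67}$ with $t_1+t_2+t_3=0$. Let
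\[
s=\tfrac12(t_1t_2+t_2t_3+t_3t_1)=-\tfrac14|\tau|^2,\qquad b_i=s-t_jt_k\quad\text{for }\{i,j,k\}=\{1,2,3\},
\]
and $A=\mathrm{diag}(-s,b_1,b_1,b_2,b_2,b_3,b_3)$. Since $b_1+b_2+b_3=s$ and $b_i+b_j=t_it_j$, we read off from~\eqref{su3} that $A^*\Theta=\tau\wedge\tau$. This equation determines the symmetric endomorphism $A$, which is thus globally defined and smooth. Furthermore,
\[
\tr A=s,\qquad\sum_iA_{ii}|e_i\ip\tau|^2=2\sum_ib_it_i^2=2s|\tau|^2.
\]

Now $\frac12\|d\Theta\|^2=48\mc D_1+\mc D_2$, and $\dot{\mc D}_1=0$ because $\tau_1=0$. For $\dot\Omega=A^*\Omega$, formula~\eqref{stress} gives
\[
\dot{\mc D}_2=-\int_Md(\tau\wedge\tau)\wedge\tau+\tfrac32\int_Ms|\tau|^2\vol=-\tfrac38\int_M|\tau|^4\vol,
\]
the first integrand being exact. As $\dot{\mc H}=-\frac14\|\tau\|^2$, we obtain $\zeta\|\tau\|^2=\frac32\int_M|\tau|^4\vol$. On the other hand, \eqref{conf} with $f=|\tau|^2$ gives $\zeta\|\tau\|^2=\frac5{14}\int_M|\tau|^4\vol$. Hence $\tau=0$.
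\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By linearity in $\nu$, both (i) and (ii) say that $\Omega$ is a constrained critical point of each of $\mc D_0$, $\mc D_1$, $\mc D_2$ and $\mc D_{\nu^s}$. If this holds, then $g$ is Einstein and the three propositions give (iii).

Conversely, assume (iii). Then $\Omega$ is an absolute minimiser of $\mc D_1$ and $\mc D_2$. It is a constrained critical point of $\mc D_0$ by Proposition~\ref{crit0}, and of $\mc D_{\nu^s}$ because $g$ is Einstein. The last assertion follows from~\eqref{scal}, as purely coclosed structures have $s_g=-\frac12|\tau_3|^2\leq0$.
\end{proof}

\begin{rmk}
A purely coclosed Einstein structure which is not torsion-free has negative Einstein constant. By Bochner's theorem it has no non-trivial Killing vector fields. So a simultaneous soliton with infinite isometry group is nearly parallel or torsion-free. To remove this assumption one would have to prove an analogue of the Goldberg conjecture for purely coclosed $\Gt$-structures.
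\end{rmk}

\section{Non-Einstein solitons}

\subsection{The soliton equation}
Let $(\eta,\omega,\Psi)$ be an $\SU(3)$-structure on $M$, that is, a triple of forms which is pointwise as in Convention (i). Suppose that
\begin{equation}\label{ansatz}
d\eta=\tfrac a2\,\omega,\qquad d\Psi=ib\,\eta\wedge\Psi
\end{equation}
for real constants $a\neq0$ and $b$.

\begin{prp}\label{reduction}
Let $\nu\in\R^4$. The form $\Omega=\eta\wedge\omega+\psi_+$ is a constrained critical point of $\mc D_\nu$ if and only if $a=b$ or
\begin{equation}\label{line}
(3\nu_0+28\nu_3)\,a+(4\nu_0+21\nu_3)\,b=0.
\end{equation}
Its metric has scalar curvature $3ab-\frac38a^2$ and is Einstein only for $a=b$.
\end{prp}

\begin{proof}
Put $\Omega_1=\eta\wedge\omega$ and $\Omega_2=\psi_+$. From~\eqref{ansatz} we get $d\omega=0$ and
\[
\star d\Omega_1=a\Omega_1,\qquad\star d\Omega_2=b\Omega_2,\qquad d\Theta=0.
\]
Thus $\tau_1=\tau_2=0$. Since $|\Omega_1|^2=3$ and $|\Omega_2|^2=4$, we have $\tau_0=\frac17(3a+4b)$ and $|\tau_3|^2=\frac{12}7(a-b)^2$. The scalar curvature now follows from~\eqref{scal}.

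Let $\mc E=\frac12\|d\Omega\|^2=7\mc D_0+36\mc D_1+\mc D_3$. The gradients of $\mc D_1$ and $\mc D_2$ vanish at $\Omega$, so
\begin{equation}\label{gradnu}
\grad\mc D_\nu=(\nu_0-7\nu_3)\grad\mc D_0+\nu_3\grad\mc E.
\end{equation}
We have $\grad\mc E=\star d\star d\Omega+q$, where $q\in\Omega^3_1\oplus\Omega^3_{27}$ accounts for the variation of the metric. By~\eqref{stress} it is determined by
\[
g(e_i\ip q,e_j\ip\Omega)=g(e_i\ip\gamma,e_j\ip\gamma)-\tfrac12|\gamma|^2\delta_{ij},\qquad\gamma=a\Omega_1+b\Omega_2.
\]
For $\alpha=x\Omega_1+y\Omega_2$ and $\alpha'=x'\Omega_1+y'\Omega_2$ the matrix $g(e_i\ip\alpha,e_j\ip\alpha')$ is diagonal. Its first entry is $3xx'$ and the others are $xx'+2yy'$. Hence $q=q_1\Omega_1+q_2\Omega_2$ with $3q_1=\frac32a^2-2b^2$ and $q_1+2q_2=-\frac12a^2$, and
\[
\grad\mc E=\big(\tfrac32a^2-\tfrac23b^2\big)\Omega_1+\big(\tfrac43b^2-\tfrac12a^2\big)\Omega_2.
\]
Modulo $\R\,\Omega$ this is $2(a^2-b^2)\Omega_1$, while $\grad\mc D_0\equiv\frac27\tau_0(a-b)\Omega_1$ by~\eqref{grad0}. So~\eqref{gradnu} becomes
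\[
\grad\mc D_\nu\equiv\tfrac2{49}(a-b)\big((3\nu_0+28\nu_3)a+(4\nu_0+21\nu_3)b\big)\Omega_1\mod\R\,\Omega.
\]
This proves the first claim. For $\nu=\nu^s$ the left hand side of~\eqref{line} is $-\frac{49}4a\neq0$, which proves the last one.
\end{proof}

The case $a=b$ is the nearly parallel structure of a Sasaki--Einstein manifold. For $\nu\in\R^4_+$, equation~\eqref{line} forces $ab<0$. For the Dirichlet energy it reads $b=-a$.

\subsection{Negative Sasakian manifolds}
Let $M$ be a compact Sasakian $7$-manifold with contact form $\eta$, Reeb field $\xi$ and transverse K\"ahler form $\omega=\frac12d\eta$. Denote by $\rho$ the transverse Ricci form and by $r$ the radial function on the K\"ahler cone $C=\R_+\times M$. The Ricci form of $C$ is $\rho-4d\eta$, and $d\eta=i\partial\bar\partial\log r^2$.

We use the transverse Aubin--Yau theorem~\cite{elk90}, \cite[Section 4]{bgm06}: {\em If $[\rho]=\kappa[d\eta]$ in basic cohomology with $\kappa<0$, then after replacing $r$ by $re^u$ for a suitable basic function $u$ one has $\rho=\kappa\,d\eta$.} This modification preserves the complex manifold $C$, the field $\xi$ and the integral $\int_M\eta\wedge(d\eta)^3$.

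\begin{thm}\label{sasaki}
Suppose that $C$ carries a nowhere vanishing holomorphic $4$-form $\Upsilon$ with $\mc L_\xi\Upsilon=i\kappa\Upsilon$ for some $\kappa<0$. Then for every $\nu\in\R^4_+$ there is a $\mc D_\nu$-soliton $\Omega$ on $M$ which has negative scalar curvature and is not Einstein. Moreover,
\begin{equation}\label{energy}
\frac{\mc D_\nu(\Omega)}{\mc H(\Omega)^{5/7}}=C_\nu\Big(\kappa^4\int_M\eta\wedge(d\eta)^3\Big)^{2/7}
\end{equation}
with a constant $C_\nu>0$ depending only on $\nu$.
\end{thm}

\begin{proof}
Since $\Upsilon$ is holomorphic, $\mc L_{r\partial_r}\Upsilon=\kappa\Upsilon$. So $\Upsilon=r^\kappa(\frac{dr}r+i\eta)\wedge\Psi$ for a horizontal $(3,0)$-form $\Psi$ on $M$, whose norm is a basic function. The $dr$-component of $d\Upsilon=0$ reads $d\Psi=i\kappa\,\eta\wedge\Psi$. The Ricci form of $C$ equals $i\partial\bar\partial\log|\Upsilon|^2$, and $|\Upsilon|^2$ is a constant multiple of $r^{2\kappa-8}|\Psi|^2$. Hence
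\[
\rho=\kappa\,d\eta+i\partial\bar\partial\log|\Psi|^2.
\]
In particular $[\rho]=\kappa[d\eta]$, so we may assume from the outset that $\rho=\kappa\,d\eta$. Then $|\Psi|$ is constant by the maximum principle. After multiplying $\Upsilon$ by a constant, $(\eta,\omega,\Psi)$ is an $\SU(3)$-structure satisfying~\eqref{ansatz} with $(a,b)=(4,\kappa)$.

For $s,t>0$ the $\SU(3)$-structure $(s\eta,t^2\omega,t^3\Psi)$ satisfies~\eqref{ansatz} with $(a,b)=(4s/t^2,\kappa/s)$. As $\kappa<0$, we can choose $s$ and $t$ such that
\[
a=4\nu_0+21\nu_3,\qquad b=-(3\nu_0+28\nu_3).
\]
Proposition~\ref{reduction} then gives the soliton. Its energy density is a positive constant depending only on $\nu$. Its volume is
\[
\frac{st^6}{48}\int_M\eta\wedge(d\eta)^3=\frac{4\kappa^4}{3a^3b^4}\int_M\eta\wedge(d\eta)^3,
\]
whence~\eqref{energy}.
\end{proof}

\begin{rmk}
For fixed $a$ and $b$, equation~\eqref{line} defines a hyperplane in $\R^4$. The form just constructed is therefore a soliton for three linearly independent parameters in $\R^4_+$.
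\end{rmk}

\section{Examples}

We now deduce the two parts of Theorem~\ref{thmB} from Theorem~\ref{sasaki}.

\subsection{Circle bundles}
Let $X$ be a smooth projective threefold with ample canonical bundle. The unit circle bundle $M$ of a negatively curved metric on $K_X^{-1}$ is Sasakian, and its cone is the complement of the zero section. The differential of the tautological $3$-form on $K_X$ is a holomorphic volume form of weight $1$ for the circle action. Pulling it back by fibrewise inversion gives a form $\Upsilon$ with $\kappa=-1$. So Theorem~\ref{sasaki} applies to $M$. If $X$ is a product of three curves of genus at least two, then $M$ is aspherical.

Next let $\Gamma$ be the fundamental group of a smooth projective variety. Taking the product with $\mathbb P^2$ and then hyperplane sections, we find a smooth projective surface $S$ with $\pi_1(S)=\Gamma$. Choose a very ample line bundle $H$ on $S$ such that $K_S\otimes H$ is ample. Let $X\subset S\times\mathbb P^2$ be a smooth divisor of $H\boxtimes\mc O(4)$. By adjunction, $K_X$ is the restriction of $(K_S\otimes H)\boxtimes\mc O(1)$ and hence ample.

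By the Lefschetz theorem, $\pi_i(X)\cong\pi_i(S\times\mathbb P^2)$ for $i\leq2$. In particular, $c_1(K_X):\pi_2(X)\to\Z$ is onto. The homotopy sequence of $M\to X$ now gives $\pi_1(M)\cong\Gamma$. This proves Theorem~\ref{thmB}~(i).

\subsection{Homotopy spheres}
Links of singularities are a standard source of negative Sasakian manifolds, cf.~\cite{bgm06}. Let $\Sigma$ be the link of $F=z_1^{n_1}+\dots+z_5^{n_5}$, with the Sasakian structure whose Reeb flow is $z_i\mapsto e^{\sqrt{-1}\,t/n_i}z_i$. Its cone is $F^{-1}(0)\setminus\{0\}$, and we let $\Upsilon$ be the residue of $dz_1\wedge\dots\wedge dz_5/F$. Then
\[
\kappa=\sum_i\frac1{n_i}-1,\qquad\int_\Sigma\eta\wedge(d\eta)^3=(2\pi)^4\prod_in_i.
\]
The second formula expresses that $\mc O(1)$ has degree $d/\prod w_i$ on a hypersurface of degree $d$ in weighted projective space, here with weights $w_i=d/n_i$.

For $k\geq1$ let $\Sigma_k$ be the link with exponents $(4,4,4,5,20k+1)$. It has $\kappa=\frac1{20k+1}-\frac1{20}<0$, so Theorem~\ref{sasaki} applies. The right hand side of~\eqref{energy} tends to infinity with $k$.

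We identify $\Sigma_k$ by means of Brieskorn's results~\cite{bri66}. Two of the exponents are coprime to all the others, so $\Sigma_k$ is a homotopy sphere. Its class in the group $\Z/28$ of oriented homotopy $7$-spheres is one eighth of the signature
\[
\sum_{0<j_i<n_i}(-1)^{\lfloor j_1/n_1+\dots+j_5/n_5\rfloor}.
\]
Put $N=5(j_1+j_2+j_3)+4j_4$ and write $N=20q+l$ with $0\leq l<20$. The integer part above is $q$ for $k(20-l)$ values of $j_5$, and $q+1$ for the other $kl$ values. So the sum over $j_5$ equals
\[
(-1)^qk(20-2l)=k\big(20-2\,\mathrm{dist}(N,40\Z)\big).
\]
Summing also over $j_4=1,\dots,4$ we find
\[
\begin{array}{l|ccccccc}
j_1+j_2+j_3&3&4&5&6&7&8&9\\\hline
\text{number of triples}&1&3&6&7&6&3&1\\
\text{sum over }j_4,j_5&-36k&0&36k&48k&36k&0&-36k
\end{array}
\]
The signature is thus $696k$, and $\Sigma_k$ represents $87k\equiv3k$ modulo $28$. Every class occurs for infinitely many $k$, which proves Theorem~\ref{thmB}~(ii).

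\section{Soliton deformations}\label{deform}

From now on $\Omega$ is a fixed nearly parallel $\Gt$-structure with $d\Omega=\lambda\Theta$. By~\eqref{grad0} it is a critical point of
\[
\mc F_\nu=\mc D_\nu-\tfrac5{14}\nu_0\lambda^2\mc H
\]
for every $\nu\in\R^4$. Let $L_\nu$ be the linearisation of $\grad\mc F_\nu$ at $\Omega$, and put $\ell X=\mc L_X\Omega$. The operator $L_\nu$ is symmetric and vanishes on $\im\ell$. The symbol of $\ell$ is injective, so $\Omega^3=\ker\ell^*\oplus\im\ell$. The space of {\em infinitesimal soliton deformations} is
\[
\sigma_\nu(\Omega)=\ker L_\nu\cap\ker\ell^*\cong\ker L_\nu/\im\ell.
\]
For the Dirichlet energy this is the space considered in~\cite[Section 5.2]{ww12}.

\subsection{The second variation}
Let $K$ be the symmetric operator $\star d-\lambda p$ on $3$-forms. Linearising~\eqref{torsion} in the direction $\beta$ gives
\begin{equation}\label{lintorsion}
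K\beta=\dot\tau_0\Omega-3\,\dot\tau_1\ip\Theta+\dot\tau_3,\qquad d\star p\beta=4\dot\tau_1\wedge\Theta-\star\dot\tau_2.
\end{equation}
All $\dot\tau_k$ vanish for $\beta\in\im\ell$.

\begin{lem}\label{hessian}
For all $\nu\in\R^4$ and $\beta\in\Omega^3$,
\[
\langle L_\nu\beta,\beta\rangle=\sum_{k=0}^3\nu_k\|\dot\tau_k\|^2+\tfrac27\nu_0\lambda\langle K\beta,\beta\rangle.
\]
\end{lem}

\begin{proof}
For $k\geq1$ the Hessian of $\mc D_k$ is $\|\dot\tau_k\|^2$, since $\tau_k=0$. At an arbitrary positive form $\Omega'$ we have
\[
\mc D_0-\tfrac5{14}\lambda^2\mc H=\frac12\int_M(\tau_0-\lambda)^2\vol+\frac\lambda7\Big(\int_M\Omega'\wedge d\Omega'-6\lambda\mc H\Big).
\]
The first term has Hessian $\|\dot\tau_0\|^2$ at $\Omega$. The bracket, a variant of Hitchin's functional~\cite{hi01}, has first variation $2\int_M\beta\wedge(d\Omega'-\lambda\Theta')$. Its Hessian at $\Omega$ is therefore $2\langle K\beta,\beta\rangle$.
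\end{proof}

Put $W=\Omega^3_{27}\cap\ker\ell^*$ and $B=\Omega^3_1\oplus\Omega^3_7$. The space $W$ corresponds to the tracefree, divergence-free variations of $g$. The map $X\mapsto[\ell X]_{27}$ is the conformal Killing operator, which has injective symbol. We thus have an orthogonal decomposition
\begin{equation}\label{york}
\Omega^3=W\oplus(\im\ell+B).
\end{equation}

\begin{lem}\label{tt}
For all $\nu\in\R^4$ the operator $L_\nu$ preserves $W$, and
\begin{equation}\label{LW}
L_\nu|_W=\nu_2\,d\delta+(\star d+\lambda)\big(\nu_3(\star d+\lambda)+\tfrac27\nu_0\lambda\big).
\end{equation}
Furthermore, $\dot\tau_1=0$ on $W$. If $\nu\in\R^4_+$, then $\ker L_\nu|_W=E_{-1}\oplus E_{m(\nu)}$.
\end{lem}

\begin{proof}
For $\gamma\in\Omega^3_{27}$, Cartan's formula and $\mc L_X\Theta=\star p\,\ell X$ give
\[
\langle\gamma,\ell X\rangle=\langle\gamma,d(X\ip\Omega)\rangle=-\langle\star\gamma,d(X\ip\Theta)\rangle.
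\]
So the conditions $\gamma\in W$, $[\delta\gamma]_7=0$ and $[d\gamma]_7=0$ are equivalent. In particular, $E_m\subset W$ for all $m$.

Let $\gamma\in W$. Then $d\gamma\wedge\Omega=\gamma\wedge d\Omega=0$, so $\star d\gamma$ lies in $\Omega^3_{27}$. Being coclosed, it lies in $W$. Next, $\alpha=\delta\gamma\in\Omega^2_{14}$ satisfies $d\alpha\wedge\Theta=0$ and $d\alpha\wedge\Omega=-d\star\alpha=0$. So $d\delta\gamma$ lies in $\Omega^3_{27}$ and, being closed, in $W$.

Now~\eqref{lintorsion} shows that $\gamma$ has $\dot\tau_0=0$, $\dot\tau_1=0$, $\star\dot\tau_2=d\star\gamma$ and $\dot\tau_3=K\gamma=(\star d+\lambda)\gamma$. Polarising Lemma~\ref{hessian} we get, for every $\beta\in\Omega^3$,
\[
\langle L_\nu\gamma,\beta\rangle=\nu_2\langle\delta p\gamma,\delta p\beta\rangle+\nu_3\langle K\gamma,K\beta\rangle+\tfrac27\nu_0\lambda\langle K\gamma,\beta\rangle.
\]
As $p=-1$ on $W$, this is~\eqref{LW}.

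Finally, let $\nu\in\R^4_+$ and $L_\nu\gamma=0$. Applying $\delta$ gives $\nu_2\Delta\delta\gamma+(\nu_3+\frac27\nu_0)\lambda^2\delta\gamma=0$, so $\delta\gamma=0$. Then $(\star d+\lambda)(\star d-m(\nu)\lambda)\gamma=0$, whence $\gamma\in E_{-1}\oplus E_{m(\nu)}$. Conversely, these two spaces consist of coclosed forms and so lie in the kernel.
\end{proof}

\begin{lem}\label{conformal}
For $\beta=3f\Omega+Y\ip\Theta\in B$ we have
\begin{gather*}
\dot\tau_0=-\lambda f-\tfrac47\delta Y,\qquad\dot\tau_1=df+\tfrac\lambda4Y-\tfrac16\curl Y,\\
\|\dot\tau_2\|^2=\tfrac23\|\curl Y\|^2-\lambda\langle\curl Y,Y\rangle,\qquad
\|\dot\tau_3\|^2=\|dY\|^2+\tfrac{12}7\|\delta Y\|^2-\tfrac34\lambda^2\|Y\|^2,\\
\langle K\beta,\beta\rangle=21\langle f,\dot\tau_0\rangle-12\langle Y,\dot\tau_1\rangle.
\end{gather*}
Moreover, $\delta d=\curl^2-\lambda\curl$ on $1$-forms.
\end{lem}

\begin{proof}
By~\eqref{alg}, $[dY]_7=\frac13\curl Y\ip\Omega$. Since $\star p\beta=4f\Theta-Y\wedge\Omega$, we get
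\[
d\star p\beta=\big(4df+\lambda Y-\tfrac23\curl Y\big)\wedge\Theta+\star[dY]_{14}.
\]
This gives $\dot\tau_1$ and $\dot\tau_2=-[dY]_{14}$. By Stokes' theorem,
\[
2\|[dY]_7\|^2-\|[dY]_{14}\|^2=\int_MdY\wedge dY\wedge\Omega=\lambda\langle\curl Y,Y\rangle.
\]
As $\|[dY]_7\|^2=\frac13\|\curl Y\|^2$ and $\curl$ is symmetric, the formul\ae{} for $\|\dot\tau_2\|^2$ and $\delta d$ follow. Next, $d(Y\ip\Theta)=\mc L_Y\Theta$ yields
\begin{equation}\label{KB}
K\beta=p\,\ell Y-\lambda f\Omega-(\lambda Y+3df)\ip\Theta.
\end{equation}
Modulo $\Omega^3_7$ we have $\ell Y=A^*\Omega$, where $A$ is the symmetric part of $\nabla Y$. This gives $\dot\tau_0$ and $|\dot\tau_3|^2=2|A|^2-\frac27(\delta Y)^2$. We then apply Bochner's formula
\[
2\|A\|^2=\|dY\|^2+2\|\delta Y\|^2-2\langle\mathrm{Ric}\,Y,Y\rangle.
\]
The expression for $\langle K\beta,\beta\rangle$ follows from~\eqref{lintorsion}, $|\Omega|^2=7$ and $|Y\ip\Theta|^2=4|Y|^2$.
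\end{proof}

\subsection{Infinitesimal deformations}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Being symmetric, $L_\nu$ preserves both summands of~\eqref{york}. Hence
\begin{equation}\label{kernel}
\ker L_\nu=E_{-1}\oplus E_{m(\nu)}\oplus(\im\ell+B_0),
\end{equation}
where $B_0$ is the null space of the quadratic form $h(\beta)=\lambda^{-2}\langle L_\nu\beta,\beta\rangle$ on $B$.

The operator $\curl$ is symmetric, vanishes on exact forms and commutes with $\delta d$. So the coclosed $1$-forms have an orthonormal basis of eigenforms of $\curl$. We expand the coclosed part of $Y$ in this basis, and we expand $f$ and the exact part of $Y$ by means of eigenfunctions of $\Delta$. By Lemmas~\ref{hessian} and~\ref{conformal} this splits $h$ into mutually orthogonal blocks of three kinds.

\smallskip

(a) {\em $f$ is constant and $Y=0$.} Here $h=-5\nu_0\|f\|^2$ is non-degenerate.

\smallskip

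(b) {\em $f=0$ and $Y\in V_c$ with $\|Y\|=1$.} Here $\dot\tau_0=0$ and
\begin{equation}\label{vector}
\dot\tau_1=-\tfrac\lambda{12}(2c-3)Y,\quad\|\dot\tau_2\|^2=\tfrac{\lambda^2}3c(2c-3),\quad\|\dot\tau_3\|^2=\tfrac{\lambda^2}4(2c+1)(2c-3).
\end{equation}
Therefore
\[
h=(2c-3)\big(\tfrac27\nu_0+\tfrac1{144}(2c-3)\nu_1+\tfrac13c\,\nu_2+\tfrac14(2c+1)\nu_3\big).
\]
The second factor vanishes exactly for $c=c(\nu)$, and it is positive for $c=\frac32$. If $c=\frac32$, then all $\dot\tau_k$ vanish. So $K\beta=0$, and~\eqref{KB} gives $\lambda\beta=\ell Y$. If $c=c(\nu)$, we get a null vector whose $\dot\tau_1$ is a non-zero multiple of $Y$.

\smallskip

(c) {\em $f=xu$ and $Y=y\lambda^{-1}du$ with $x,y\in\R$, where $\Delta u=\mu\lambda^2u$, $\mu>0$ and $\|u\|=1$.} Put $z=x+\frac14y$ and $\ep=\mu-\frac7{16}$. Then $\dot\tau_2=0$ and
\begin{gather*}
\dot\tau_0=-\lambda\big(x+\tfrac47\mu y\big)u,\qquad\dot\tau_1=z\,du,\qquad\|\dot\tau_3\|^2=\tfrac{12}7\lambda^2\mu\ep y^2,\\
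\langle K\beta,\beta\rangle=-\lambda(21x^2+24\mu xy+3\mu y^2).
\end{gather*}
In particular $\ep\geq0$. With $P=16\nu_0+84\nu_3$ we obtain
\[
h=(\nu_1\mu-5\nu_0)z^2-\tfrac{40}7\nu_0\ep\,zy+\tfrac1{49}\ep(P\mu+35\nu_0)y^2.
\]
This form has determinant $\frac1{49}\nu_1P\mu\ep\,(\mu-\mu(\nu))$.

If $\ep>0$, it is degenerate only for $\mu=\mu(\nu)$. As the coefficient of $y^2$ is positive, the null space is then spanned by one vector with $z\neq0$.

If $\ep=0$, the vectors with $z=0$ have all $\dot\tau_k=0$, and~\eqref{KB} gives $\lambda\beta=4\ell Y$. There is a further null vector, necessarily with $z\neq0$, if and only if $7\nu_1=80\nu_0$. This again means $\mu=\mu(\nu)$, since
\[
\mu(\nu)-\tfrac7{16}=\frac{(80\nu_0-7\nu_1)(P+80\nu_0)}{16\nu_1P}.
\]

\smallskip

Thus $B_0$ is the sum of a subspace of $\im\ell$ and a subspace which $\dot\tau_1$ maps isomorphically onto $V_{c(\nu)}\oplus U_{\mu(\nu)}$. As $\dot\tau_1$ vanishes on $W$ and on $\im\ell$, the exact sequence follows from~\eqref{kernel}.

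For the Dirichlet energy, $m(\nu)=-3$, $c(\nu)=-\frac14$ and $\mu(\nu)=\frac5{14}$. Now $V_c=0$ for $-\frac12<c<\frac32$ by~\eqref{vector}, and $U_\mu=0$ for $\mu<\frac7{16}$ by (c). Hence $\sigma_\nu(\Omega)=E_{-1}\oplus E_{-3}$.
\end{proof}

\begin{rmk}
The infinitesimal Einstein deformations of $g$ correspond to the kernel of $L_{\nu^s}|_W$; compare~\cite[Theorem 6.2]{as12}. By~\eqref{LW},
\begin{equation}\label{einstein}
L_{\nu^s}=(m+1)\big(\tfrac12-m\big)\lambda^2\quad\text{on }E_m,\ m\neq0.
\end{equation}
So no non-zero element of $E_{m(\nu)}$ is an Einstein deformation. The spaces $E_{-1}$ and $E_{-3}$ appear as $\sigma_1$ and $\sigma_2$ in the final example of~\cite{ww12}. Theorem~\ref{thmC} shows that they exhaust the soliton deformations. However, the identification of $\sigma_2$ with a space of Einstein deformations made there has to be dropped.
\end{rmk}

\begin{ex}
The round sphere $S^7\subset\C^4$ carries a nearly parallel structure with $\lambda=4$. It is defined by
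\[
\Phi=\tfrac12\omega_0^2+\mathrm{Re}(dz_1\wedge\dots\wedge dz_4)=r^3dr\wedge\Omega+r^4\Theta,
\]
where $\omega_0$ is the flat K\"ahler form. The Einstein operator of the round metric is $\nabla^*\nabla+2>0$ on tracefree, divergence-free tensors. So there are no infinitesimal Einstein deformations, and $E_{-1}=0$ by~\eqref{einstein}. We claim that
\[
E_{-1-k/4}\neq0\quad\text{for all integers }k\geq2.
\]

Let $\alpha=z_1d\bar z_2-\bar z_2dz_1$, with dual complex vector field $Z=2(z_1\partial_{z_2}-\bar z_2\partial_{\bar z_1})$. This field belongs to the complexification of $\mathfrak{su}(2)\subset\mathfrak{su}(4)$. Hence it is tangent to the spheres and $d(Z\ip\Phi)=0$. The form $\chi=z_1^{k-2}\alpha\wedge(Z\ip\Phi)$ satisfies
\[
d\chi=kz_1^{k-2}\,Z\ip(dz_1\wedge d\bar z_2\wedge\Phi)=0,
\]
because $dz_1\wedge d\bar z_2\wedge\Phi$ is a multiple of $dz_1\wedge d\bar z_2\wedge dz_3\wedge d\bar z_3\wedge dz_4\wedge d\bar z_4$.

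On $S^7$ the tensor $A=z_1^{k-2}\alpha\otimes\alpha$ is symmetric and non-zero. It is tracefree since $\alpha(Z)=0$. So $\gamma=A^*\Omega$ is a non-zero complex form of type $27$, and $A^*\Theta=-\star\gamma$. By homogeneity,
\[
\chi=r^{k+3}dr\wedge\gamma-r^{k+4}\star\gamma.
\]
Now $d\chi=0$ gives $\star d\gamma=-(k+4)\gamma$, and the claim follows by taking real and imaginary parts. For $k=8$ we get $E_{-3}\neq0$. Thus the round sphere has infinitesimal soliton deformations for the Dirichlet energy which are not Einstein deformations.
\end{ex}

\subsection{Bifurcation}
If $E_{-1}=0$, the presence of infinitesimal deformations forces actual solitons to exist for nearby parameters.

\begin{thm}\label{bifurcation}
Let $\nu\in\R^4_+$ and assume $E_{-1}=0$ and $\sigma_\nu(\Omega)\neq0$. Then there are parameters $\nu^j\to\nu$ and $\mc D_{\nu^j}$-solitons $\Omega_j$ which converge smoothly to $\Omega$ and are not nearly parallel. If $E_{m(\nu)}=0$, they are not coclosed. If $\sigma_\nu(\Omega)=E_{m(\nu)}$, they are not Einstein.
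\end{thm}

\begin{proof}
Write $\sigma=\sigma_\nu(\Omega)$ and $\nu(t)=\nu+t(0,1,0,1)$. By Lemma~\ref{hessian}, the $t$-derivative of $\langle L_{\nu(t)}\beta,\beta\rangle$ is $q(\beta)=\|\dot\tau_1\|^2+\|\dot\tau_3\|^2$. Since $\dot\tau_3=(m+1)\lambda\gamma$ for $\gamma\in E_m$, Theorem~\ref{thmC} shows that $q$ is positive definite on $\sigma$.

The operator $L_\nu+\ell\ell^*$ is elliptic for the Dirichlet energy~\cite[Section 5.2]{ww12}. By Lemma~\ref{hessian} its symbol is a sum of squares whose null space does not depend on $\nu\in\R^4_+$. So it is elliptic for our $\nu$. Let $N^k$ be the kernel of $\ell^*$ on $3$-forms of class $C^{k,\alpha}$, and let $\pi$ be the orthogonal projection onto $\ker\ell^*$. Then $L_\nu:N^3\to N^1$ has kernel $\sigma$ and image $N^1\cap\sigma^\perp$.

Let $G_t(\beta)$ be the gradient of $\mc F_{\nu(t)}$ at $\Omega+\beta$ with respect to the fixed $L^2$-product of $\Omega$. Note that $G_t(0)=0$ for all $t$. The implicit function theorem gives a smooth map $w$ from a neighbourhood of the origin in $\R\times\sigma$ to $N^3\cap\sigma^\perp$ with
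\[
\pi G_t\big(y+w(t,y)\big)\in\sigma,\qquad w(t,0)=0,\qquad\partial_yw(0,0)=0.
\]
The function $\phi_t(y)=\mc F_{\nu(t)}(\Omega+y+w(t,y))$ on $\sigma$ has gradient $\pi G_t(y+w(t,y))$. The origin is a critical point with Hessian $tq+O(t^2)$. It is thus a non-degenerate minimum for small $t>0$ and a non-degenerate maximum for small $t<0$. If it were an isolated critical point uniformly in small $t$, its critical groups would be independent of $t$~\cite[Chapter 8]{mw89}. Hence there are $t_j\to0$ and critical points $y_j\neq0$ of $\phi_{t_j}$ with $y_j\to0$.

Put $\beta_j=y_j+w(t_j,y_j)$ and $\Omega_j=\Omega+\beta_j$. Then $G_{t_j}(\beta_j)=\ell X_j$ for some $X_j\perp\ker\ell$. Diffeomorphism invariance gives $\langle\ell X_j,\mc L_{X_j}\Omega_j\rangle=0$. With the elliptic estimate for $\ell$ we get
\[
\|\ell X_j\|^2=-\langle\ell X_j,\mc L_{X_j}\beta_j\rangle\leq\mathrm{const}\cdot\|\beta_j\|_{C^1}\|\ell X_j\|^2.
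\]
So $G_{t_j}(\beta_j)=0$ for large $j$, and $\Omega_j$ is a soliton for $\nu^j=\nu(t_j)$. The forms $\beta_j$ solve the elliptic systems $G_{t_j}(\beta)+\ell\ell^*\beta=0$. By Schauder theory they are smooth and converge smoothly to zero.

After passing to a subsequence, $\beta_j/\|y_j\|$ converges in $C^{3,\alpha}$ to some $\beta\in\sigma\setminus\{0\}$. Then $\tau_k(\Omega_j)/\|y_j\|\to\dot\tau_k(\beta)$ for $k\geq1$. As $q(\beta)>0$, the $\Omega_j$ are not nearly parallel for large $j$. If $E_{m(\nu)}=0$, then $\dot\tau_1(\beta)\neq0$, so they are not coclosed.

Finally, let $\sigma=E_{m(\nu)}$ and suppose that infinitely many $\Omega_j$ are Einstein. For these, $\grad\mc F_{\nu^s}(\Omega_j)\in\R\,\Omega_j$. Dividing by $\|y_j\|$ and passing to the limit gives $L_{\nu^s}\beta\in\R\,\Omega$, which contradicts~\eqref{einstein}.
\end{proof}

\begin{cor}\label{spherebif}
Every $C^\infty$-neighbourhood of the standard $\Gt$-structure on $S^7$ contains

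{\rm(i)} non-Einstein $\mc D_\nu$-solitons with $\nu$ arbitrarily close to $(7,84,1,1)$, and

{\rm(ii)} $\mc D_\nu$-solitons which are not coclosed, for suitable $\nu\in\R^4_+$.
\end{cor}

\begin{proof}
Part (i) follows from Theorems~\ref{thmC} and~\ref{bifurcation} and the example. For (ii), choose $\nu_0$ and $\nu_3$ with $E_{m(\nu)}=0$, which is possible since $\star d$ has only countably many eigenvalues. As $\nu_1$ varies, $\mu(\nu)$ takes every positive value, so we can arrange $\mu(\nu)=1$. The harmonic quadratic polynomials show that $U_1\neq0$, and Theorem~\ref{bifurcation} applies.
\end{proof}

\end{document}
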